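\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\rm Re\, }}
\newcommand{\im}{{\rm Im\, }}
\newcommand{\tr}{{\rm tr\, }}
\newcommand{\dia}{{\rm diag\, }}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
\section*{A Short Proof of the Gau--Wu Theorem on\\ Higher-rank Numerical Ranges}
\end{center}

\vspace{8mm}

\noindent
{\bf Abstract}

We give a short proof of the theorem of Gau and Wu that the rank-$k$ numerical ranges $\Lambda_k(A)$, $1\le k\le\lfloor n/2\rfloor+1$, of an $n$-by-$n$ matrix $A$ determine, and are determined by, its Kippenhahn polynomial. Given two different Kippenhahn polynomials, we cancel their greatest common divisor and use the quotients to produce one point which lies in a rank-$k$ numerical range of one matrix but not of the other. The argument rests on the Li--Sze characterization and on G{\aa}rding's convexity theorem, of which we prove the case needed. It also shows that the first $\lceil n/2\rceil$ ranges suffice.

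\vspace{6mm}

\noindent
\emph{AMS Subject Classification}: 15A60\\
\emph{Keywords}: Higher-rank numerical range; Kippenhahn polynomial; hyperbolic polynomial.

\newpage

Let $A$ be an $n$-by-$n$ complex matrix and $1\le k\le n$. The \emph{rank-$k$ numerical range} $\Lambda_k(A)$ is the set of scalars $\lambda$ such that $X^*AX=\lambda I_k$ for some $n$-by-$k$ matrix $X$ with orthonormal columns. These sets were introduced by Choi, Kribs and \.{Z}yczkowski \cite{CKZ}. Their convexity was proved by Woerdeman \cite{W} and by Li and Sze, who obtained the description
\begin{equation}\label{LS}
\Lambda_k(A)=\{\lambda\in\mathbb{C}:\re(e^{-i\theta}\lambda)\le\lambda_k(\re(e^{-i\theta}A))\mbox{ for all real }\theta\}
\end{equation}
(cf. \cite[Theorem 2.2]{LS}). Here $\lambda_k(Y)$ is the $k$th largest eigenvalue of a Hermitian matrix $Y$, and $A=\re A+i\,\im A$ with $\re A$ and $\im A$ Hermitian. Eigenvalues are always counted with multiplicities. The \emph{Kippenhahn polynomial} of $A$ is the real homogeneous polynomial
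\[
p_A(x,y,z)=\det(x\re A+y\im A+zI_n).
\]

\vspace{4mm}

Our aim is a simple proof of the following result. The equivalence of (a), (b) and (c) is the main theorem of Gau and Wu \cite{GW}; condition (a$'$) comes out of our proof at no extra cost.

\vspace{.5cm}

{\bf Theorem 1.} {\em For $n$-by-$n$ matrices $A$ and $B$, each of the following statements implies the others}:

(a) {\em $\Lambda_k(A)=\Lambda_k(B)$ whenever $1\le k\le\lfloor n/2\rfloor+1$};

(a$'$) {\em $\Lambda_k(A)=\Lambda_k(B)$ whenever $1\le k\le\lceil n/2\rceil$};

(b) {\em $p_A=p_B$};

(c) {\em for every real $\theta$, the matrices $\re(e^{-i\theta}A)$ and $\re(e^{-i\theta}B)$ have the same eigenvalues with the same multiplicities}.

\vspace{.5cm}

The difficult implication is (a)$\Rightarrow$(b). In \cite{GW}, it is proved by recovering the irreducible factors of $p_A$ and their multiplicities one at a time. The nonlinear factors are detected by arcs of their dual curves, and the linear ones by corners of the $\Lambda_k(A)$'s together with an induction on the rank. Later work such as \cite{NV} quotes the theorem from \cite{GW}, and we have seen no other proof. The number $\lceil n/2\rceil$ occurs in the work of Poon and Woerdeman \cite{PW} on ranges which are concentric circular discs. Gift and Woerdeman \cite{GiW} obtained a variant of the theorem in which the traces are assumed equal and $k$ runs up to $n/2$. We know the latter paper only through its abstract, and claim no priority for (a$'$).

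\vspace{4mm}

From \cite[Lemmas 5 and 8]{GW} we borrow the idea of finding the last rank at which a convex set attached to a factor still fits, and then perturbing a direction in which it fails to fit at the next rank. The new step is to cancel the greatest common divisor of $p_A$ and $p_B$ first, and to apply this idea just once, to both quotients together. No multiplicity then has to be recovered, and linear factors need no separate treatment. Dual curves, corners and the induction all disappear. No result of \cite{GW} is used.

\vspace{4mm}

The next example, which for $n=3$ is in \cite{GW}, shows that the bound in (a$'$) is the best possible for every $n$.

\vspace{4mm}

{\bf Example 2.} Let $m=\lceil n/2\rceil$, and let $A$ and $B$ be $n$-by-$n$ orthogonal projections of ranks $m$ and $m-1$. Each has $0$ and $1$ as eigenvalues at least $m-1$ times, so \eqref{LS} gives $\Lambda_k(A)=\Lambda_k(B)=[0,1]$ for $1\le k<m$. However, $p_A=(x+z)^mz^{n-m}$ differs from $p_B=(x+z)^{m-1}z^{n-m+1}$.

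\vspace{4mm}

We now fix the notation for the proof. Identify $\mathbb{C}$ with $\mathbb{R}^2$, with its real inner product $\langle\cdot,\cdot\rangle$, and write $A(u)=x\re A+y\im A$ for $u=(x,y)$. Since $A(\cos\theta,\sin\theta)=\re(e^{-i\theta}A)$, we can restate \eqref{LS} as follows:
\begin{equation}\label{count}
\begin{array}{l}
w\in\Lambda_k(A)\mbox{ if and only if, for every $u$ in $\mathbb{R}^2$,}\\
A(u)\mbox{ has at least $k$ eigenvalues}\ge\langle w,u\rangle.
\end{array}
\end{equation}
Let $f$ be a real factor of $p_A$ of degree $d$. It is homogeneous, and $p_A(0,0,1)=1$ allows us to normalize it so that $z^d$ has coefficient $1$. All factors will be so normalized. As $f(u,z)$ divides $\det(A(u)+zI_n)$, we have
\[
f(u,z)=\prod_{j=1}^d(z+f_j(u)),\qquad f_1(u)\ge\cdots\ge f_d(u),
\]
where the $f_j(u)$'s are among the eigenvalues of $A(u)$. The functions $f_j$ are continuous, because the roots of a monic polynomial depend continuously on its coefficients. The homogeneity of $f$ gives
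\begin{equation}\label{hom}
f_j(tu)=tf_j(u)\ \mbox{ for }t\ge0,\qquad f_j(-u)=-f_{d+1-j}(u).
\end{equation}
If $p_A=rf$, then the $r_j(u)$'s and the $f_j(u)$'s together make up the full list of eigenvalues of $A(u)$.

\vspace{4mm}

Our first lemma is a case of G{\aa}rding's theorem \cite{G} that the largest root of a hyperbolic polynomial is a convex function. For completeness, we prove it by the familiar device of counting the real points in which a line meets a hyperbolic curve (cf. \cite{HV}). We use Weyl's inequality \cite[Theorem VI.2.1]{B}: \emph{$|\lambda_j(X)-\lambda_j(Y)|\le\|X-Y\|$ for Hermitian $X$ and $Y$ of the same size and all $j$}.

\vspace{.5cm}

{\bf Lemma 3.} {\em Let $f$ be a factor of $p_A$ of degree $d\ge1$, and let $u_0$ be in $\mathbb{R}^2$. Then there is a $w$ in $\mathbb{R}^2$ such that $\langle w,u\rangle\le f_1(u)$ for all $u$, with equality at $u=u_0$}.

\vspace{4mm}

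{\em Proof}. By \eqref{hom} and the Hahn--Banach theorem, it is enough to show that $f_1(u+v)\le f_1(u)+f_1(v)$. Take any $a>f_1(u)$ and $b>f_1(v)$, and put
\[
\varphi_j(s)=f_j(v+su)-(b+sa),\qquad s\in\mathbb{R},\ 1\le j\le d.
\]
Then $\varphi_j(0)<0$, while $\varphi_j(s)/|s|\to f_j(-u)+a\ge a-f_1(u)>0$ as $s\to-\infty$. Hence each $\varphi_j$ vanishes at some $s_j<0$.

Now $\varphi_j(s)$ is an eigenvalue of $M(s)=A(v+su)-(b+sa)I_n$. By Weyl's inequality, it is within $O(|s-s_j|)$ of an eigenvalue of $M(s_j)$. For $s$ near $s_j$ that eigenvalue must be $0$, since $\varphi_j(s)\to0$. Thus $\varphi_j(s)=O(|s-s_j|)$. It follows that a number occurring $m$ times among $s_1,\ldots,s_d$ is a zero of order at least $m$ of
\[
\varphi_1(s)\cdots\varphi_d(s)=f(v+su,-b-sa).
\]
This is a nonzero polynomial in $s$ of degree at most $d$, so it has no further zeros. In particular, $\varphi_1$ stays negative on $[0,\infty)$. Taking $s=1$ gives $f_1(u+v)<a+b$, and we let $a\to f_1(u)$ and $b\to f_1(v)$. \hfill $\blacksquare$

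\vspace{4mm}

The next lemma is the heart of the proof.

\vspace{.5cm}

{\bf Lemma 4.} {\em Let $A$ and $B$ be $n$-by-$n$ matrices with $p_A\ne p_B$, and let $r$ be the greatest common divisor of $p_A$ and $p_B$. Then $\Lambda_{k+1}(A)\ne\Lambda_{k+1}(B)$ for some integer $k$ with $0\le 2k\le\deg r\le n-1$}.

\vspace{4mm}

{\em Proof}. Write $p_A=rf$ and $p_B=rg$. Then $f$ and $g$ are coprime and have the same degree $d\ge1$. Put
\[
h(u)=\max\{f_1(u),g_1(u)\},\qquad N(u)=\#\{j:r_j(u)\ge h(u)\},
\]
and let $k$ be the minimum of $N$ on $\mathbb{R}^2$. (If $r=1$, then $N=0$.) The set where $N=k$ is open, because the inequalities $r_j(u)<h(u)$ survive small changes of $u$.

By Gauss's lemma, $f$ and $g$ remain coprime in $\mathbb{R}(x,y)[z]$. Hence $Ff+Gg=R$ for some polynomials $F$ and $G$ and a nonzero polynomial $R$ in $x$ and $y$ alone. Choose $u_0$ with $N(u_0)=k$ and $R(u_0)\ne0$. Then $f(u_0,z)$ and $g(u_0,z)$ have no common root. Interchanging $A$ and $B$ if necessary, we may assume that
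\[
g_1(u_0)<f_1(u_0)=h(u_0).
\]

Let $w$ be given by Lemma 3 for $f$ and $u_0$. For every $u$, the matrix $A(u)$ has at least $k+1$ eigenvalues $\ge f_1(u)\ge\langle w,u\rangle$, namely, $k$ from $r$ and one from $f$. But $B(u_0)$ has only $k$ eigenvalues $\ge h(u_0)=\langle w,u_0\rangle$, namely, $k$ from $r$ and none from $g$. By \eqref{count}, $w$ is in $\Lambda_{k+1}(A)$ and not in $\Lambda_{k+1}(B)$.

It remains to bound $k$. Since $N(-u_0)\ge k$, at least $k$ of the $r_j(-u_0)$'s are $\ge g_1(-u_0)$. By \eqref{hom}, at least $k$ of the $r_j(u_0)$'s are therefore $\le g_d(u_0)<h(u_0)$. Another $k$ of them are $\ge h(u_0)$. Thus $2k\le\deg r=n-d\le n-1$. \hfill $\blacksquare$

\vspace{4mm}

Lemma 4 also yields a trace criterion of the kind given in \cite{GiW}. It is not needed for Theorem 1.

\vspace{.5cm}

{\bf Corollary 5.} {\em If the $n$-by-$n$ matrices $A$ and $B$ satisfy $\tr A=\tr B$ and $\Lambda_k(A)=\Lambda_k(B)$ for $1\le k\le\lfloor n/2\rfloor$, then $p_A=p_B$}.

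\vspace{4mm}

{\em Proof}. Otherwise, the integer $k$ of Lemma 4 is at least $\lfloor n/2\rfloor$, which forces $\deg r=n-1$. So $f=p_A/r$ and $g=p_B/r$ are linear, and $f_1(u)-g_1(u)=\tr A(u)-\tr B(u)=0$ for all $u$. Hence $f=g$, a contradiction. \hfill $\blacksquare$

\vspace{4mm}

We conclude with the proof of the main result.

\vspace{4mm}

{\em Proof of Theorem $1$}. Since $p_A(\cos\theta,\sin\theta,-t)=\det(\re(e^{-i\theta}A)-tI_n)$, and similarly for $B$, (b) implies (c). By \eqref{LS}, (c) implies (a), and (a) obviously implies (a$'$). Finally, if (b) fails, then Lemma 4 gives $\Lambda_{k+1}(A)\ne\Lambda_{k+1}(B)$ with $1\le k+1\le\lfloor(n+1)/2\rfloor=\lceil n/2\rceil$, so (a$'$) fails. \hfill $\blacksquare$

\end{document}
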